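\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Superdiffusion in Quantum-Resonant Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean kinetic energy (MKE) of the kicked particle is known to grow at most linearly in time at the main quantum resonances, where the kicking period $\tau$ is a multiple of $2\pi$. It is proved here that no other resonance obeys this law for general potentials. For {\em every} rational noninteger $\tau/(2\pi)$, there is a smooth potential for which the MKE grows faster than any power $t^{\kappa}$ with $\kappa<2$. For $\tau=\pi$ and the potential $\cos x+\cos 3x$ at kick strength $\pi/2$, the MKE is at least of order $t^{3/2}$. It is {\em exactly} of this order if the quasimomentum distribution is confined to a small fixed interval around $1/2$. Both effects are due to quasienergy bands that wind around the quasienergy circle. They occur for wave packets and for incoherent mixtures of plane waves.
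\end{abstract}
\maketitle

Quantum resonance (QR) is the ballistic absorption of energy by a rotor whose kicking period is commensurate with its natural frequencies \cite{is,rev}. Cold atoms move on a line, so the system realized in experiments is the kicked particle (KP),
\begin{equation}
\hat H=\frac{\hat p^{2}}{2}+kV(\hat x)\sum_{t}\delta(t'-t\tau).
\label{H}
\end{equation}
Here $V$ is real and $2\pi$-periodic, $t'$ is time, $t$ counts the kicks, and $\hbar=1$. The KP conserves a quasimomentum $\beta$, and QR requires that both $\tau/(2\pi)$ and $\beta$ be rational \cite{dd1}. A wave packet contains a continuum of values of $\beta$. The basic question is therefore what remains of QR in its mean kinetic energy (MKE) $\langle E\rangle_t$.

The answer is known for the main QRs, i.e., for integer $\tau/(2\pi)$. Wimberger, Guarneri, and Fishman found linear growth for $V=\cos x$ \cite{wgf}. Dana and Dorofeev extended this to general potentials \cite{dd1} and showed that $\langle E\rangle_t$ is a linear term plus bounded fluctuations and sublinear transients \cite{dd2}. At a main QR, successive kicks simply add their phases. At the high-order QRs, which have also been observed \cite{exp}, one has to multiply noncommuting matrices. Ref.~\cite{dd1} ends by asking for exact results in this case, and we know of no published determination of the growth exponent of the MKE there. One might expect the linear law to be universal, since a resonant $\beta$ ordinarily contributes an energy $t^2$ over an interval of width $1/t$.

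In this paper, we show that it is not. Call a wave packet {\em regular} if its initial MKE is finite and its Bloch component $\psi_\beta$, defined below, is bounded in norm, continuous in norm at $\beta=1/2$, and nonzero there. Gaussian packets are regular. We prove two results.

(A) {\em Let $\tau/(2\pi)$ be rational but not an integer, and let $k\neq0$. There is a $C^\infty$ potential such that, for every positive integer $N$ and all large $t$,
\begin{equation}
\langle E\rangle_t\ge c_N\,t^{2-1/N},\qquad c_N>0.
\label{A}
\end{equation}
This holds for all regular packets whose $\psi_{1/2}$ lies outside a fixed proper closed subspace, in particular for all regular packets with momenta in $[0,1)$.}

(B) {\em Let $\tau/\pi$ be an odd integer, $V(x)=\cos x+\cos3x$, and $k=\pi/2$. For all large $t$,
\begin{equation}
c\,t^{3/2}\le\langle E\rangle_t\le C\,t^{3/2}.
\label{B}
\end{equation}
The lower bound holds for every regular packet. The upper bound holds for regular packets whose quasimomenta lie in a sufficiently small fixed interval around $1/2$. For $k$ near $\pi/2$, the lower bound persists for $t_0\le t\le c|k-\pi/2|^{-2}$, with $c$ and $t_0$ independent of $k$.}

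Thus, among all QRs, the bound $\langle E\rangle_t=O(t)$ holds for all smooth potentials and regular packets {\em if and only if} $\tau/(2\pi)$ is an integer. Since always $\langle E\rangle_t=O(t^2)$, the growth exponent in (A) is the largest possible. Throughout, $c$ and $C$ denote positive constants, independent of $t$ and $\beta$, which may change from line to line.

\medskip
{\em Background.} A packet with momentum representation $\widetilde\Psi(p)$ has the Bloch components $\psi_\beta(x)=(2\pi)^{-1/2}\sum_n\widetilde\Psi(n+\beta)e^{inx}$, $0\le\beta<1$. They evolve independently under $\hat U_\beta=e^{-ikV}e^{-i\tau(\hat n+\beta)^2/2}$, where $\hat n=-i\,d/dx$, and \cite{wgf,dd1}
\begin{equation}
\langle E\rangle_t=\frac12\int_0^1d\beta\,\|(\hat n+\beta)\psi_{\beta,t}\|^2,\qquad \psi_{\beta,t}=\hat U_\beta^t\psi_\beta .
\label{E}
\end{equation}
Norms of functions are those of $L^2(0,2\pi)$, and norms of matrices are operator norms. The norm in (\ref{E}) differs from $\|\psi'_{\beta,t}\|$ by at most $\|\psi_\beta\|$. Omitting constant phase factors, here and below, we have
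\begin{equation}
\hat U_\beta=e^{-ikV}\,\hat G\,e^{-i\epsilon\hat n},\qquad \hat G=e^{-i\tau\hat n(\hat n+1)/2},\qquad \epsilon=\tau(\beta-1/2).
\label{U}
\end{equation}
The factor $e^{-i\epsilon\hat n}$ replaces $\psi(x)$ by $\psi(x-\epsilon)$.

For integer $\tau/(2\pi)$ one has $\hat G=1$. If $V_m$ are the Fourier coefficients of $V$, the accumulated phase then has derivative at most $|k|\sum_m|mV_m|\,|\sin(m\epsilon t/2)/\sin(m\epsilon/2)|$. The square of each ratio of sines has $\beta$-average $t$. This gives the known bound $\langle E\rangle_t=O(t)$ for smooth $V$.

For other QRs we use the standard vector representation \cite{is,lzg}. Given $L$, let $\bm\psi(x)$ have the components $\psi(x+2\pi j/L)$, with $j$ taken mod $L$. A function of $\hat n$ with period $L$ acts on $\bm\psi$ as a constant matrix. Its eigenvectors $f_n$ have the components $L^{-1/2}e^{2\pi inj/L}$.

Both lower bounds will follow from one criterion. Let $g(x)$ be a vector function and $S(x)$ a real phase, with $g$ and $e^{iS}$ both $2\pi$-periodic, such that
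\begin{equation}
|S'|\ge ct,\qquad |S''|\le Ct,\qquad \|g\|+\|g'\|\le C .
\label{test}
\end{equation}
An integration by parts gives $|\langle e^{iS}g,\bm\psi\rangle|\le(C/t)(\|\bm\psi\|+\|\bm\psi'\|)$. Suppose that, for every $|\epsilon|\le\epsilon_t$, the state $\bm\psi_{\beta,t}$ has an overlap of modulus at least $c$ with some such function. Then $\|\bm\psi'_{\beta,t}\|\ge ct$ for large $t$, and
\begin{equation}
\langle E\rangle_t\ge c\,\epsilon_t\,t^2 .
\label{crit}
\end{equation}

\medskip
{\em Nearly ballistic growth at all high-order resonances.} The potential in (A) will be a smoothed sawtooth whose cliff is hidden at a node of a standing wave. We first construct this wave.

Let $\tau/(2\pi)=l/q$ in lowest terms, with $q>1$. Then $\hat G$ has period $L$ in $n$, where $L=q$ for odd $q$ and $L=2q$ for even $q$. In both cases $L\ge3$. Let $G$ be its matrix and put
\begin{equation}
K(\phi)=e^{-i\delta\,\Omega(\phi)}G,\qquad \Omega(\phi)=\operatorname{diag}\,[\cos(\phi+2\pi j/L)] .
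\end{equation}
One has $\Omega f_n=(e^{i\phi}f_{n+1}+e^{-i\phi}f_{n-1})/2$, while $Gf_n=f_n$ exactly when $q$ divides $n(n+1)/2$. If the latter holds for both $n-1$ and $n$, then $q$ divides $n$. For even $q$ it fails at $n=q$. Hence $(f_{-1},f_0)$ is the only pair in the fixed space of $G$ that is coupled by $\Omega$. The compression of $\Omega$ to this space therefore has the simple eigenvalue $-1/2$.

By degenerate perturbation theory \cite{kato}, for small $\delta>0$ and all $\phi$, the matrix $K(\phi)$ has a {\em simple} eigenvalue $\mu(\phi)=1+i\delta/2+O(\delta^2)$. Its unit eigenvector is
\begin{equation}
v(\phi)=(f_0-e^{-i\phi}f_{-1})/\sqrt2+O(\delta).
\label{v}
\end{equation}
The choice $f_0^\dagger v>0$ makes $v$ smooth and periodic. Also, $|\mu'|=|v^\dagger K'v|\le\delta$.

The reflection $f_n\mapsto f_{-1-n}$ acts on components by $v_j\mapsto e^{-2\pi ij/L}v_{-j}$ and commutes with $K(0)$. By simplicity and (\ref{v}), $v(0)$ is odd under it. The component $j=0$ of $v(0)$ therefore vanishes {\em exactly}. Increasing $\phi$ by $2\pi/L$ conjugates $K$ by a cyclic shift of the components. Thus
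\begin{equation}
v_j(-2\pi j/L)=0\qquad\text{for all }j.
\label{node}
\end{equation}

Now let $d=\pi/(4L)$. Choose a smooth function $\phi(x)$ with $\phi(x+2\pi/L)=\phi(x)+2\pi/L$ and $\phi(x)=0$ for $|x|\le2d$. Choose a smooth $2\pi$-periodic function $R(x)$ equal to $Lx$ on $[d,2\pi-d]$. Take $\delta$ so small that also $\delta\max|\phi'|\le1$, and set
\begin{equation}
kV(x)=R(x)+\delta\cos\phi(x).
\label{pot}
\end{equation}
One kick then maps $\bm\psi(x)$ to $M(x)\bm\psi(x-\epsilon)$, where
\begin{equation}
M(x)=e^{-iLx}\,\Theta(x)K(\phi(x)).
\end{equation}
We regard this map as a unitary operator $\hat M$ on all $2\pi$-periodic vector functions. The matrix $\Theta$ is diagonal and unitary, and $\Theta_{jj}=1$ unless $x+2\pi j/L$ lies within $d$ of a multiple of $2\pi$. In the exceptional case, $\phi(x)=-2\pi j/L$ mod $2\pi$, so that (\ref{node}) applies. Hence $u_0(x)=v(\phi(x))$ satisfies, for all $x$,
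\begin{equation}
Mu_0=e^{i\lambda}u_0,\qquad \lambda(x)=-Lx+\arg\mu(\phi(x)),\qquad \lambda'\le-2 .
\end{equation}

This winding band survives a detuning $\epsilon$ to all orders. To see this, we use the superadiabatic expansion \cite{nen}. We seek $u=\sum_{j<N}\epsilon^ju_j$ and $m=\sum_{j<N}\epsilon^jm_j$, with $m_0=e^{i\lambda}$ and $u_0^\dagger u_j=0$ for $j\ge1$, such that $M(x)u(x-\epsilon)=m(x)u(x)+O(\epsilon^N)$. At order $j$ this requires
\begin{equation}
(M-m_0)u_j-m_ju_0=\sum_{s=1}^{j-1}m_su_{j-s}-\sum_{s=1}^{j}\frac{(-1)^s}{s!}M\frac{d^su_{j-s}}{dx^s}.
\label{rec}
\end{equation}
Two open sets cover the circle. Where the distance from $x$ to $(2\pi/L)\mathbb Z$ exceeds $d$, one has $\Theta=1$. There $m_0$ is a simple eigenvalue, and (\ref{rec}) has a unique smooth solution. Where this distance is less than $2d$, the vector $u_0$ is locally constant. There the right-hand side of (\ref{rec}) vanishes by induction, and we take $u_j=0$ and $m_j=0$. By uniqueness, the two solutions agree on the overlap.

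Put $v_\epsilon=u/|u|$ and $e^{i\lambda_\epsilon}=m/|m|$. Since $M$ is unitary,
\begin{equation}
M(x)v_\epsilon(x-\epsilon)=e^{i\lambda_\epsilon(x)}v_\epsilon(x)+O(\epsilon^N).
\end{equation}
Moreover, $v_\epsilon\to u_0$ and $\lambda_\epsilon\to\lambda$, with all derivatives, as $\epsilon\to0$. For any smooth periodic scalar function $\chi$, iteration gives
\begin{equation}
\|\hat M^t(\chi v_\epsilon)-e^{iS}\chi(\,\cdot-t\epsilon)v_\epsilon\|\le Ct|\epsilon|^N,\qquad S(x)=\sum_{s=0}^{t-1}\lambda_\epsilon(x-s\epsilon).
\label{iter}
\end{equation}
For small $\epsilon$, the second function in (\ref{iter}) satisfies (\ref{test}).

Assume that $u_0^\dagger\bm\psi_{1/2}$ is not zero almost everywhere. This is the condition in (A). It holds if $\psi_{1/2}$ is a nonzero constant, because $f_0^\dagger v>0$. We can then fix $\chi$ so that $|\langle\chi v_\epsilon,\bm\psi_\beta\rangle|\ge c$ for all small $\epsilon$. The operator $\hat M$ conserves this overlap. By (\ref{iter}), criterion (\ref{crit}) applies with $\epsilon_t$ a small multiple of $t^{-1/N}$. This proves (A).

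\medskip
{\em Exact bands for a two-harmonic potential.} We turn to (B). For odd $\tau/\pi$, one has $\hat G=e^{-i\pi\hat n^2/2}e^{-i\pi\hat n/2}$. We now use the vector representation with $L=2$, in which $\bm\psi(x+\pi)=\sigma_1\bm\psi(x)$ and $e^{-i\pi\hat n^2/2}$ acts as $e^{-i\pi/4}e^{i\pi\sigma_1/4}$. Here $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Put $b=kV$ and $\alpha=\pi/2+\epsilon$. Since $b(x+\pi)=-b(x)$, the evolution is
\begin{equation}
\begin{gathered}
\bm\psi_{\beta,t}(x)=A_t(x)\bm\psi_\beta(x-t\alpha),\qquad A_t(x)=A(x)A(x-\alpha)\cdots A(x-(t-1)\alpha),\\
A(x)=e^{-ib(x)\sigma_3}e^{i\pi\sigma_1/4},\qquad A(x+\pi)=\sigma_1A(x)\sigma_1 .
\end{gathered}
\label{At}
\end{equation}
Two kicks map $\bm\psi(x)$ to $W(x)\bm\psi(x-2\epsilon)$, where
\begin{equation}
W(x)=e^{-ib(x)\sigma_3}e^{-ia(x-\epsilon)\sigma_2},\qquad a(x)=b(x-\pi/2).
\label{W}
\end{equation}
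Indeed, $A(x)A(x-\alpha)=iW(x)\sigma_1$. More generally, $A_{2\nu}=i^\nu W_\nu\sigma_1^\nu$, where $W_\nu$ is the product of $\nu$ factors $W$ with step $2\epsilon$.

At $k=\pi/2$ and $\epsilon=0$, we have $b=\pi\cos2x\cos x$ and $a=-\pi\cos2x\sin x$, and
\begin{equation}
\begin{gathered}
W=\cos\Lambda-i\bm h\cdot\bm\sigma,\qquad \cos\Lambda=\cos a\cos b,\\
\bm h=(-\sin a\sin b,\ \sin a\cos b,\ \cos a\sin b).
\end{gathered}
\end{equation}
The function $\cos\Lambda$ is even and $\pi/2$-periodic. It equals $-1$ at $x=0$ and $1$ at $x=\pi/4$. We claim that its derivative,
\begin{equation}
-|a|'\sin|a|\cos b-b'\cos a\sin b ,
\label{der}
\end{equation}
is positive for $0<x<\pi/4$. On this interval $0<b<\pi$, $b'<0$, and $|a|'=\pi\cos x\,(1-6\sin^2x)$, so that $|a|<\pi/3$. The second term in (\ref{der}) is thus positive. If $\sin^2x\le1/6$, then $|a|'\ge0$ and $b>\pi/2$, and the first term is nonnegative. If $\sin^2x>1/6$, the first term can be negative only for $\pi/2<b<2\pi/3$. But then $0<-|a|'\le2\pi\sin2x\sin x\le-b'$ and $\tan|a|\,|\cot b|<1$, so the second term dominates. This proves the claim.

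The two bands therefore touch exactly at the points $x_c\in(\pi/4)\mathbb Z$. These are simple zeros of $\bm h$, since $|\bm h'|^2=a'^2+b'^2$ equals $\pi^2$ or $4\pi^2$ there. We can thus continue $\Lambda$ analytically through them and write $W=\exp(-i\Lambda\,\bm n\cdot\bm\sigma)$. The unit vector $\bm n=\bm h/\sin\Lambda$ is analytic and $2\pi$-periodic, and
\begin{equation}
\Lambda'>0,\qquad \Lambda(0)=\pi,\qquad \Lambda(x+\pi/2)=\Lambda(x)+2\pi .
\label{Lam}
\end{equation}
Near $x=0$, one has $\bm h=(0,\pi x,5\pi x^2/2)+O(x^3)$, so that
\begin{equation}
\bm n=-(0,\,1,\,5x/2)+O(x^2).
\label{n0}
\end{equation}

Let $B(x)=(v_+,v_-)\in SU(2)$ be an analytic $2\pi$-periodic frame with $(\bm n\cdot\bm\sigma)v_\pm=\pm v_\pm$. Such a frame is obtained by projecting a constant spinor whose spin direction is never $-\bm n(x)$. We keep $B$ and $\Lambda$ fixed and allow $\rho=|\epsilon|+|k-\pi/2|$ to be small but nonzero. Then
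\begin{equation}
B(z)^{-1}W(z)B(z-2\epsilon)=\begin{pmatrix}w&-r^*\\ r&w^*\end{pmatrix},\qquad r=O(\rho),\qquad w=e^{-i\Lambda_\epsilon}\sqrt{1-rr^*},
\label{red}
\end{equation}
where $f^*(z)=\overline{f(\bar z)}$. The phase $\Lambda_\epsilon=\Lambda+O(\rho)$ is real for real $z$. These relations hold in a fixed strip $|\operatorname{Im}z|\le2y_0$.

By (\ref{Lam}), we may take $y_0$ so small that $|e^{2i\Lambda}|\le1-c$ in the strip $\Sigma=\{y_0/2\le\operatorname{Im}z\le3y_0/2\}$. The matrix (\ref{red}) maps the column $(1,m)$ to $\mu\,(1,\tilde m)$, where now
\begin{equation}
\mu=w-r^*m,\qquad \tilde m=(r+w^*m)/\mu .
\label{mob}
\end{equation}
For $z\in\Sigma$ and small $\rho$, the map $m\mapsto\tilde m$ is a contraction of a disc $|m|\le C\rho$ into itself. On this disc,
\begin{equation}
\mu=e^{-i\Lambda_\epsilon}[1+O(\rho^2)].
\label{mu}
\end{equation}

\medskip
{\em Lower bound.} The point of (\ref{mu}) is that the error is quadratic in $\rho$. We transfer it to the real axis by a contour shift, in the spirit of Ref.~\cite{her}. Let $\widetilde W_\nu(z)=B(z)^{-1}W_\nu(z)B(z-2\nu\epsilon)$, let $w_\nu$ be its upper left entry, and put $S(z)=\sum_{s=0}^{\nu-1}\Lambda_\epsilon(z-2s\epsilon)$.

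Iterating (\ref{mob}) from $m=0$, we get $w_\nu e^{iS}=1+O(\nu\rho^2)$ on the line $\operatorname{Im}z=y_0$, provided that $\nu\rho^2\le1$. This function is analytic and periodic, so its mean over the real axis is also $1+O(\nu\rho^2)$. On the real axis $\widetilde W_\nu\in SU(2)$, and hence
\begin{equation}
\int_0^{2\pi}dx\,\|\widetilde W_\nu-e^{-iS\sigma_3}\|^2=2\int_0^{2\pi}dx\,[1-\operatorname{Re}(w_\nu e^{iS})]\le C\nu\rho^2 .
\end{equation}
Thus $\nu$ applications of the unitary map $\bm\psi(x)\mapsto W(x)\bm\psi(x-2\epsilon)$ carry $\chi v_\pm$ to $e^{\mp iS}\chi(\,\cdot-2\nu\epsilon)v_\pm$, with an error at most $C\rho\sqrt\nu$ in norm. By (\ref{Lam}), the latter function satisfies (\ref{test}) with $t=2\nu$.

Since $\bm\psi_{1/2}\neq0$, we can choose a sign and a smooth $\chi$ with $\langle\chi v_\pm,\bm\psi_{1/2}\rangle\neq0$. Criterion (\ref{crit}) then applies with $\epsilon_t=ct^{-1/2}$, as long as $t|k-\pi/2|^2$ is below a small constant. One more kick changes $\|\bm\psi'\|$ by a bounded amount, which takes care of odd $t$. This proves the lower bounds in (B).

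\medskip
{\em Rational quasimomenta.} From now on $k=\pi/2$. We first compute the rate at which the detuning scatters one band into the other. Write $r=\epsilon r_1+O(\epsilon^2)$. From (\ref{W}) and (\ref{red}), for real $x$,
\begin{equation}
r_1=e^{i\Lambda}\,v_-^\dagger(ia'\sigma_2v_+-2v_+').
\end{equation}
At $x=0$, Eq.~(\ref{n0}) shows that $v_+$ is an eigenvector of $\sigma_2$. Therefore $|r_1(0)|=2|v_-^\dagger v_+'|=|\bm n'(0)|=5/2$.

By contraction, there is a unique periodic analytic function $m(z)=O(\epsilon)$ in $\Sigma$ such that (\ref{mob}) maps $m(z-2\epsilon)$ to $m(z)$. Let $\mu(z)$ be the corresponding multiplier. On $\operatorname{Im}z=y_0$, Cauchy's estimate gives $m(z-2\epsilon)=m(z)+O(\epsilon^2)$. It follows that $m=\epsilon r_1e^{i\Lambda}/(1-e^{2i\Lambda})+O(\epsilon^2)$ and
\begin{equation}
\ln\mu=-i\Lambda_\epsilon-\tfrac i2\,\epsilon^2r_1r_1^*\cot\Lambda+O(\epsilon^3).
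\end{equation}
The function $\Lambda_\epsilon-4z$ is periodic and real on the real axis, so the mean of $\operatorname{Im}\Lambda_\epsilon$ on the line is $4y_0$. In the second term we lower the contour to the real axis, where only the half residues contribute to the real part. The mean of $\ln|\mu|$ on the line is thus $4y_0-\gamma$, with
\begin{equation}
\gamma=\gamma_0\epsilon^2+O(\epsilon^3),\qquad \gamma_0=\frac14\sum_{0\le x_c<2\pi}\frac{|r_1(x_c)|^2}{\Lambda'(x_c)}>0 .
\label{gam}
\end{equation}

Now let $\alpha=\pi P/Q$ in lowest terms, with $\epsilon\neq0$ small. We show that
\begin{equation}
\lim_{\nu\to\infty}\|A_\nu(z)\|^{Q/\nu}\le C_0\qquad\text{for }|\operatorname{Im}z|\le\gamma/4,
\label{rad}
\end{equation}
where $C_0\ge1$ is independent of $P$ and $Q$. The argument follows the idea of Avila's proof that the acceleration is quantized \cite{av}.

By (\ref{At}), the limit in (\ref{rad}) is the spectral radius of $\mathcal A(z)=A_Q(z)(i\sigma_1)^P\in SL(2,\mathbb C)$. Both $\mathcal A(z+\pi)$ and $\mathcal A(z-\alpha)$ are conjugate to $\mathcal A(z)$. The trace $F$ of $\mathcal A$ therefore has period $\pi/Q$, i.e., $F=\sum_jF_je^{-2ijQz}$. On the real axis $\mathcal A\in SU(2)$, so that $|F_0|\le2$ and $F_{-j}=\overline{F_j}$.

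On $\operatorname{Im}z=y_0$, the basis $(1,m)$, $(0,1)$ makes (\ref{red}) triangular, with diagonal entries $\mu^{\pm1}$ and $|\mu|>1$. The growth rate of $\|W_\nu\|=\|A_{2\nu}\|$ is then the average of $\ln|\mu|$ over an orbit of the shift by $2\epsilon$. This orbit consists of at least $Q/2$ equally spaced points. Since $\ln\mu+4iz$ is periodic, analytic, and uniformly bounded in $\Sigma$, the average is $4y_0-\gamma+O(e^{-cQ})$. Hence $|F|\le Ce^{Q(2y_0-\gamma/2)}$ on the line, and
\begin{equation}
|F_{\pm j}|\le Ce^{-Q\gamma/2}e^{-2(j-1)Qy_0},\qquad j\ge1 .
\end{equation}
Summing the Fourier series gives $|F|\le C$ for $|\operatorname{Im}z|\le\gamma/4$. The spectral radius is at most $|F|+1$, which proves (\ref{rad}).

\medskip
{\em Upper bound.} Put $\omega=\alpha/\pi$ and $X_t(\omega)=\max_x\|A_t'(x)\|$, with $x$ real. Clearly $X_t\le Ct$, and (\ref{At}) gives
\begin{equation}
\|\bm\psi'_{\beta,t}\|\le X_t\|\bm\psi_\beta\|+\|\bm\psi'_\beta\| .
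\label{Xb}
\end{equation}
We shall prove that, for all small $\eta$, the set $I_\eta=\{\omega:\eta\le|\omega-1/2|\le2\eta\}$ satisfies
\begin{equation}
\int_{I_\eta}d\omega\,X_t^2\le C\,\frac t\eta\,\ln^4(2+t\eta^2),
\label{shell}
\end{equation}
with $C$ independent of $\eta$. This suffices. The interval $|\omega-1/2|\le t^{-1/2}$ contributes at most $Ct^{3/2}$ to $\int X_t^2\,d\omega$. The sets $I_\eta$ with $\eta=2^jt^{-1/2}$, $j\ge0$, contribute at most $Ct^{3/2}\sum_j2^{-j}(j+1)^4$. The upper bound in (B) then follows from (\ref{E}) and (\ref{Xb}).

Let $\xi$ be the smallest power of $2$ such that $1/\xi\le\gamma/4$ whenever $\eta/2\le|\omega-1/2|\le3\eta$. By (\ref{gam}), $c\eta^{-2}\le\xi\le C\eta^{-2}$. For $t\le\xi$, Eq.~(\ref{shell}) follows from $X_t\le Ct$. For $t>\xi$, let $T\ge2$ be the smallest power of $2$ with $t\le\xi T$. We proceed in four steps.

(i) We first replace $\omega$ by a rational number. For each power of two $J$ in $[\xi,\xi T^2]$, let $Q_J$ be the least positive integer such that $|Q_J\omega-P_J|\le1/J$ for some integer $P_J$. Then $P_J/Q_J$ is in lowest terms, and $Q_J\le J$ by Dirichlet's theorem. Define $\Gamma(\omega)=\max_J(J/Q_J)\ge1$.

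For $\omega\in I_\eta$, we have $1/J<\eta$, and so $0<|2P_J-Q_J|\le6\eta Q_J$. A given denominator thus admits at most $12\eta Q_J$ numerators. Each of them accounts for an interval of length $2/(JQ_J)$. Summing over $Q_J<J/s$ and over $J$, we find that the part of $I_\eta$ where $\Gamma>s$ has measure at most $C\eta(\ln T)/s$. Therefore
\begin{equation}
\int_{I_\eta}d\omega\,\min(\Gamma,T)\le C\eta\ln^2T .
\label{meas}
\end{equation}

Assume for now that $\Gamma\le T$, and let $P/Q$ be the fraction for $J=\xi T^2$. Then $\xi T\le Q\le\xi T^2$ and $|\omega-P/Q|\le\xi^{-2}T^{-3}$. In particular, (\ref{rad}) holds at $P/Q$ on the line $\operatorname{Im}z=1/\xi$. For real $x$, the product rule gives $\|\partial_\omega\partial_xA_t\|\le Ct^3$, so that
\begin{equation}
X_t(\omega)\le X_t(P/Q)+C\xi .
\label{comp}
\end{equation}
For $J\le\xi T$, we also have $|P/Q-P_J/Q_J|\le2/(JQ_J)$. Every point of the circle $\mathbb R/\mathbb Z$ then lies within $1/Q_J+2/J\le3\Gamma/J$ of one of the points $-jP/Q$, $0\le j<Q_J$. In what follows, $\alpha=\pi P/Q$.

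(ii) Next we find an orbit along which the norms are nearly maximal. The function $u_\nu(z)=\ln\|A_\nu(z)\|$ is subharmonic and $\pi$-periodic, and $0\le u_\nu\le C\nu|\operatorname{Im}z|$ for $|\operatorname{Im}z|\le1$. Its maximum $\Phi_\nu(y)$ on the line $\operatorname{Im}z=y$ is convex in $y$. It is even, because $A_\nu(\bar z)^\dagger=A_\nu(z)^{-1}$ and the determinant is $1$. Convexity makes it Lipschitz, with constant $C\nu$, for $|y|\le1/2$. Write $\Phi_\nu=\Phi_\nu(1/\xi)$. Since $A_\nu(z-\alpha)=A(z)^{-1}A_\nu(z)A(z-\nu\alpha)$,
\begin{equation}
|u_\nu(z-\alpha)-u_\nu(z)|\le C/\xi\qquad\text{on }\operatorname{Im}z=1/\xi .
\label{inv}
\end{equation}

Let $\nu=\xi N$, where $N\le T/2$ is a power of $2$, and put $Y=\sqrt{\Gamma N}$. We claim that there is a point $z$ on this line with
\begin{equation}
u_{2\nu}(z-j\alpha)\ge\Phi_{2\nu}-CY\ln T\qquad\text{for all integers }j.
\label{orb}
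\end{equation}
If $\Gamma\ge N$, this is trivial, since $\Phi_{2\nu}\le CN\le CY$. Otherwise, take the power of two $J$ with $\xi Y/2<J\le\xi Y$, and put $R_0=3\pi\Gamma/J$. Then $\xi\le J\le\xi T$, $R_0\le6\pi/\xi$, and $\nu R_0\le6\pi Y$.

Let $z_0$ maximize $u_{2\nu}$ on the line. By (i), the discs of radius $R_0$ around $z_j=z_0-j\alpha$, $0\le j<Q_J$, cover the line mod $\pi$. By (\ref{inv}), $u_{2\nu}(z_j)\ge\Phi_{2\nu}-CY$. By the Lipschitz bound, $u_{2\nu}\le\Phi_{2\nu}+CY$ within distance $2eR_0$ of $z_j$.

We now use Cartan's estimate \cite{lev}. If $f$ is analytic for $|z|\le2eR_0$, with $f(0)=1$ and $|f|\le e^H$, and if $0<\zeta<1/2$, then $\ln|f|\ge-CH\ln(1/\zeta)$ for $|z|\le R_0$, outside discs whose radii sum to at most $\zeta R_0$. The constant is absolute. Around each $z_j$, we apply this with $\zeta=T^{-3}/100$ to a matrix element of $A_{2\nu}$, between fixed unit vectors, which attains the norm at $z_j$. We obtain $u_{2\nu}\ge\Phi_{2\nu}-CY\ln T$ on the line mod $\pi$, outside a set of length at most $2\zeta R_0Q_J\le6\pi\zeta T<\pi/(2T^2)$.

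There are at most $2T^2$ integers $j$ with $0\le j\le Q/\xi$. Hence, for some $z$, none of the corresponding points $z-j\xi\alpha$ is exceptional. Eq.~(\ref{inv}) extends the inequality to the intermediate points of the orbit, at the cost of a constant. The orbit has period $Q$ mod $\pi$, so (\ref{orb}) follows.

(iii) We need a simple form of the avalanche principle of Goldstein and Schlag \cite{gs}. Let $M_j\in SL(2,\mathbb C)$ satisfy $\|M_j\|\le e^{\Phi}$ and $\|M_{j+1}M_j\|\ge e^{\widetilde\Phi}$ for all $j$, where $3\widetilde\Phi\ge4\Phi+\Delta$ and $\Delta\ge6$. Then
\begin{equation}
\|M_s\cdots M_1\|\ge(e^{\Delta/3}/4)^s\qquad\text{for all }s.
\label{AP}
\end{equation}
By transposition, the same statement holds with all products in the opposite order.

To prove (\ref{AP}), put $D=e^{\widetilde\Phi-\Phi}$. Then $D\ge e^{\Delta/3}>6$ and $D^3\ge32e^\Phi$. Write $M_j=U_j\operatorname{diag}(d_j,1/d_j)V_j$ with unitary $U_j$ and $V_j$, so that $D\le d_j\le e^\Phi$. Let $c_j=|(V_{j+1}U_j)_{11}|$. Bounding the four entries of the product separately gives $\|M_{j+1}M_j\|\le e^\Phi(d_jc_j+3)$, whence $d_jc_j\ge D/2$.

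Now apply $V_{j+1}U_j\operatorname{diag}(d_j,1/d_j)$ to a vector $(g_1,g_2)$ in the cone $|g_2|\le D^2|g_1|/4$. The first component of the image has modulus at least $D|g_1|/4$, and the second at most $2e^\Phi|g_1|$. Since $D^3\ge32e^\Phi$, the image lies in the same cone. Iteration gives (\ref{AP}).

(iv) Take $M_j=A_\nu(z-j\nu\alpha)$, with $z$ as in (\ref{orb}). We may use $\Phi=\Phi_\nu$ and $\widetilde\Phi=\Phi_{2\nu}-CY\ln T$. Fix $\Delta\ge6$ with $e^{\Delta/3}>4C_0$. Since $\nu\le Q$, the conclusion (\ref{AP}) would contradict (\ref{rad}). Hence $3\widetilde\Phi<4\Phi+\Delta$, that is,
\begin{equation}
\Phi_{2\xi N}\le\tfrac43\,\Phi_{\xi N}+C\sqrt{\Gamma N}\,\ln T .
\end{equation}
We have $\Phi_\nu\le C$ for $\nu\le\xi$, and $4/3<\sqrt2$. Induction therefore gives $\Phi_{\xi N}\le C\sqrt{\Gamma N}\ln T$ for all powers of two $N\le T$. Subadditivity of $\Phi_\nu$ and the binary expansion of $t$ then give $\Phi_t\le C\sqrt{\Gamma T}\ln T$.

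By convexity and $\Phi_t(0)=0$, we have $\|A_t(z)\|\le e$ for $|\operatorname{Im}z|\le1/[\xi(1+\Phi_t)]$. Cauchy's estimate yields $X_t(P/Q)\le e\,\xi(1+\Phi_t)$. We combine this with (\ref{comp}), and use $X_t\le C\xi T$ when $\Gamma>T$. The result is
\begin{equation}
X_t(\omega)^2\le C\xi^2\,T\min(\Gamma,T)\ln^2T\qquad\text{for all }\omega\in I_\eta .
\end{equation}
By (\ref{meas}), the integral over $I_\eta$ is at most $C\eta\,\xi^2T\ln^4T$. Since $\xi T<2t$ and $\xi$ is of order $\eta^{-2}$, this is (\ref{shell}). The proof of (B) is complete.

\medskip
{\em Incoherent mixtures.} The MKE of a mixture of plane waves with momentum density $f(p)$ is the sum over $n$ of the MKEs of the unnormalized packets equal to $\sqrt{f(p)}$ on $[n,n+1)$ and to zero elsewhere. Assume that the initial MKE is finite and that $\sum_nf(n+\beta)$ is bounded. Then (\ref{A}) holds if $f$ is continuous and positive at $p=1/2$. The lower bounds in (B) hold if $f$ is continuous and positive at some half-integer. This includes thermal distributions of any width. Summing the square of (\ref{Xb}) over $n$ gives the upper bound in (B), under the same restriction on the quasimomenta as before.

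\medskip
In conclusion, the linear law of Refs.~\cite{wgf,dd1,dd2} holds for general potentials only at the main QRs. At a high-order QR, a winding band keeps the motion ballistic over an interval of quasimomenta much wider than $1/t$. For the potential (\ref{pot}), its width decreases more slowly than any power of $t$. For $\cos x+\cos3x$, the scattering rate (\ref{gam}) reduces it to $t^{-1/2}$, and the resulting exponent $3/2$ is exact. These potentials are specially tuned, and nothing is claimed about $V=\cos x$. The upper bound in (B) has not been proved for broad quasimomentum distributions, nor has the convergence of $\langle E\rangle_t/t^{3/2}$.

Several parts of this mechanism are known in other settings. Winding bands underlie quantized pumping \cite{pump} and its nonadiabatic breakdown \cite{priv}, and they correspond to the $SU(2)$ cocycles of nonzero degree studied in Ref.~\cite{kri}. At fixed $\beta$, the operator (\ref{U}) is a quantum walk in an electric field $\epsilon$ \cite{ew}. For particular walks of this kind, the velocity at rational fields is known to be exponentially small in the denominator \cite{acsw}. The exponent $3/2$ arises from a quadratically vanishing scattering rate also in the random-dimer model \cite{dwp}. The KP has no disorder, and the average that produces this exponent is supplied by the quasimomentum content of a single wave packet.

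\end{document}
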